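\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Hot spots in hairpins]{A short construction of counterexamples to Magnanini's conjecture on the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edwards, Lundberg, and Ramachandran recently showed that the torsion function of a simply-connected planar domain can have arbitrarily many local maxima even though the distance to the boundary has just one. We give a short proof of their theorem, using an explicit domain bounded by line segments and semicircles. The maxima of the torsion function come from two closed-form barriers, and the distance function is handled by an observation about a pair of rays. No asymptotic expansion or limiting argument is needed.
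\end{abstract}

\maketitle

\section{Introduction}

The \emph{torsion function} of a bounded simply-connected domain $\Omega\subset\C$ is the solution $v$ of
\begin{equation}\label{eq:torsion}
\begin{cases}
\Delta v=-2 & \text{in }\Omega,\\
v=0 & \text{on }\p\Omega.
\end{cases}
\end{equation}
Such domains are regular for the Dirichlet problem \cite[Sec.~4.2]{Ransford}, so $v$ is continuous on $\ol\Omega$, and it is positive in $\Omega$ by the maximum principle. Write $d(z)=\dist(z,\p\Omega)$. As in \cite{ELR}, a point of $\Omega$ is a \emph{hot spot} if it is a local maximum of $v$, and a \emph{far spot} if it is a local maximum of $d$, strict or not.

A convex domain has a single hot spot. For general domains, Magnanini \cite[Sec.~3.4]{Magnanini} proposed a bound on the number of critical points of $v$. In terms of maxima it reads as follows (see \cite{ELR}).

\begin{conj}[Magnanini]
A bounded simply-connected planar domain has no more hot spots than far spots.
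\end{conj}

Edwards, Lundberg, and Ramachandran \cite[Thm.~1.2]{ELR} disproved this in a strong form. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Edwards, Lundberg, Ramachandran]\label{thm:main}
For every integer $M>1$ there is a bounded simply-connected planar domain with at least $M$ hot spots and exactly one far spot.
\end{thm}

Earlier examples with many hot spots include the chains of disks in \cite{LR} and the nearly convex star-shaped domains of Gladiali and Grossi \cite{GG}. The only previous proof of Theorem~\ref{thm:main} that we know is the one in \cite{ELR}, where the domain is a thin, slowly narrowing tube around a winding curve. That proof has four ingredients: exponential estimates in straight and curved necks, adapted from \cite{LR}; a fourth-order expansion of the torsion function of a thin annulus; a convergence theorem, which allows the tube to be narrowed; and a determination, by Taylor estimates, of the boundary and medial axis of a tube of variable radius around a $C^3$ curve.

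We keep the plan of \cite{ELR}: the domain is a winding channel, $v$ is larger in the bends than in the middle of the straight stretches, and a taper leaves one far spot. The simplification comes from making each bend as tight as possible, so that the channel doubles back around the tip of a slit (Figure~\ref{fig:domain}). A channel of width about $1$ then contains a slit disk of radius about $1$ at every bend. There $v$ exceeds $\frac14$, the maximum for a strip of width $1$, by a fixed amount, which leaves room to build in the taper from the start. Moreover, the two walls of a bend are a ray and a level curve of the distance to a second ray, so $d$ is given by a formula.

The slits are not essential: Remark~\ref{rmk:smooth} turns the example into a Jordan domain with $C^{1,1}$ boundary. We do not discuss the other result of \cite{ELR}, on degenerate maxima.

\section{A chain of hairpins with many hot spots and one far spot}

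Throughout, $z=x+iy$. We begin with the lower bound that will be used in the bends. By a \emph{slit disk} we mean an open disk with one closed radius removed. Its torsion function has a series representation going back to Saint-Venant (see \cite{HLWX} for a recent study of sectors and the slit disk), and it is known that the strip does not maximize $\sup v$ among simply-connected domains of given inradius \cite{BC}. For our purposes a three-term barrier is enough.

\begin{lemma}\label{lem:slit}
If $\Omega$ contains a slit disk $D$ of radius $r$, then $v>0.2517\,r^2$ at some point of $D$.
\end{lemma}

\begin{proof}[Proof of Lemma]
After scaling and a rigid motion, $D=\{|z|<1\}\setminus(-1,0]$. Using the principal square root, let
\[
w(z)=\frac{8\Re\sqrt z-8|z|^2+y^2}{15}.
\]
Then $w$ is continuous on $\ol D$ and $\Delta w=-2$ in $D$. On the slit, $w=-8x^2/15\le0$. On the unit circle, $c=\Re\sqrt z$ lies in $[0,1]$ and
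\[
y^2=4c^2(1+c)(1-c)\le 8(1-c),
\]
so $w\le0$ there as well. The maximum principle gives $v\ge w$ in $D$, and
\[
w(0.4)=\tfrac{8}{15}\bigl(\sqrt{0.4}-0.16\bigr)>\tfrac8{15}(0.632-0.16)>0.2517.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \c in {(-4,1),(4,2),(-4,3),(4,4)} {\fill[black!12] \c circle (0.95);}
\draw[thick] (2,1)--(2,0)--(-4,0) arc (270:90:1);
\draw[thick] (-4,2) arc (270:90:1);
\draw[thick] (4,1) arc (-90:90:1);
\draw[thick] (4,3) arc (-90:90:1) -- (-2,5)--(-2,4);
\foreach \k in {1,2,3,4} {\draw[thick] (-4,\k)--(4,\k);}
\draw[dashed] (0,-0.2)--(0,5.2);
\draw[dotted] (-2,-0.2)--(-2,5.2);
\draw[dotted] (2,-0.2)--(2,5.2);
\foreach \k in {0,1,2,3,4} {\node at (-1,\k+0.5) {$T_{\k}$};}
\node[left] at (-5,1) {$H_1$};
\node[right] at (5,2) {$H_2$};
\node[left] at (-5,3) {$H_3$};
\node[right] at (5,4) {$H_4$};
\fill (1.5,0.5) circle (2pt);
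\node at (-4,-0.5) {$-2L$};
\node at (-2,-0.5) {$-L$};
\node at (0,-0.5) {$0$};
\node at (2,-0.5) {$L$};
\node at (4,-0.5) {$2L$};
\end{tikzpicture}
\caption{Sketch of $\Omega$ for $M=4$, with the straight stretches shortened. The taper is too slight to be seen. Each shaded slit disk forces a hot spot on its side of the dashed line. The dot marks the far spot.}
\label{fig:domain}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\e=1/(1000M)$, $L=1/\e$, and $\sigma_k=(-1)^k$. The walls of the channel will lie along the lines
\[
\ell_k:\quad y=f_k(x):=k-\e k^2-\sigma_k\e^3x,\qquad 0\le k\le M+1,
\]
and its straight stretches are the trapezoids
\[
T_k=\{|x|<L,\ f_k(x)<y<f_{k+1}(x)\},\qquad 0\le k\le M.
\]
The top and bottom of $T_k$ diverge as $\sigma_kx$ increases. Since $\e^3L=\e^2$, the trapezoid $T_k$ lies in a horizontal strip of height $1-(2k+1)\e+2\e^2<1$.

For $1\le k\le M$, the lines $\ell_{k-1}$ and $\ell_{k+1}$ are parallel. Half the distance between them is
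\[
\rho_k=\frac{1-2k\e}{\sqrt{1+\e^6}}\in(0.9975,\,1),
\]
and the line midway between them is $y=k-\e k^2-\e+\sigma_k\e^3x$. Let $R_k$ and $S_k$ be the rays in which this midline and $\ell_k$, respectively, meet the half-plane $\{\sigma_kx\le 2L\}$. The two rays have opposite slopes, and $S_k$ lies above $R_k$ by
\begin{equation}\label{eq:gap}
\e-2\e^3\sigma_kx\ \ge\ \e-4\e^2\ >\ 0,
\end{equation}
with equality on the left at their endpoints. Define the \emph{hairpins} $H_k$ and the domain $\Omega$ by
\begin{equation}\label{eq:domain}
H_k=\{z:\ \sigma_kx>-L,\ \dist(z,R_k)<\rho_k\}\setminus S_k,
\qquad
\Omega=H_1\cup\dots\cup H_M .
\end{equation}
Thus $H_k$ is a piece of the strip between $\ell_{k-1}$ and $\ell_{k+1}$, rounded off at one end by a semicircle and slit along $S_k$. Its part in $\{|x|<L\}$ is $T_{k-1}\cup T_k$.

Hairpins of equal parity lie in disjoint strips, and hairpins of opposite parity can meet only in $\{|x|<L\}$. Hence $H_{k+1}$ meets $H_1\cup\dots\cup H_k$ exactly in the connected set $T_k$. Each $H_k$ is star-shaped about any of its points on $\ell_k$, so by van Kampen's theorem the bounded domain $\Omega$ is simply-connected.

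To treat the two ends of the channel, set $H_0=T_0$ and $H_{M+1}=T_M$. For $\sigma=\pm1$, the set $\Omega\cap\{\sigma x>-L\}$ is then the disjoint union of the open sets $H_k$ with $\sigma_k=\sigma$. Consequently,
\begin{equation}\label{eq:walls}
\p H_k\cap\{\sigma_kx>-L\}\subset\p\Omega,\qquad 0\le k\le M+1.
\end{equation}
In particular, the top and bottom of each $T_k$ lie in $\p\Omega$.

\subsection*{Step 1 (Every hairpin contains a hot spot)}

Let $K=(M+2)^2$ and $\eta=K/L^2\le4\cdot10^{-6}$. Since $\Omega\subset\{|y|<M+2\}$, the maximum principle gives $v\le K-y^2\le K$. Given $T_k$, choose $c$ with $T_k\subset\{|y-c|<\frac12\}$, and let
\[
b(z)=(1+\eta)\bigl(\tfrac14-(y-c)^2\bigr)+\eta x^2 .
\]
Then $\Delta b=-2$. We have $b\ge0=v$ on the top and bottom of $T_k$, and $b\ge K\ge v$ on its vertical sides. So $v\le b$ in $T_k$, and therefore
\begin{equation}\label{eq:axis}
v\le\tfrac14(1+\eta)<0.2501\qquad\text{on }\Omega\cap\{x=0\}.
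\end{equation}

Now consider the $M$ disjoint open sets $U_k=H_k\cap\{\sigma_kx>0\}$, $1\le k\le M$. By \eqref{eq:walls} and \eqref{eq:axis}, $v<0.2501$ on $\p U_k$. The endpoints of $R_k$ and $S_k$ are less than $\e$ apart, and $\rho_k-\e>0.997$. So $U_k$ contains the disk of radius $0.997$ about the endpoint of $S_k$, slit along $S_k$. By Lemma~\ref{lem:slit}, at some point of $U_k$ we have
\[
v>0.2517\cdot0.997^2>0.2501 .
\]
The maximum of $v$ over $\ol{U_k}$ is thus attained in $U_k$. This gives $M$ hot spots.

\subsection*{Step 2 ($\Omega$ has exactly one far spot)}

The next lemma is what rules out far spots in the hairpins.

\begin{lemma}\label{lem:rays}
Let $a,\delta>0$, and consider the rays
\[
S=\{(-t,\,a+\delta t):t\ge0\},\qquad R=\{(-t,\,-a-\delta t):t\ge0\}.
\]
At every point $z\notin R\cup S$ there is a direction in which $\dist(\cdot,S)$ and $-\dist(\cdot,R)$ both have positive derivative.
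\end{lemma}

\begin{proof}[Proof of Lemma]
Let $p\in R$ and $q\in S$ be the points nearest to $z$. The two distance functions are differentiable at $z$, and their gradients are the unit vectors $n_R$ and $n_S$ in the directions of $z-p$ and $z-q$. If $n_R\ne n_S$, then $n_S-n_R$ is the required direction.

Suppose that $n_R=n_S=n=(n_1,n_2)$. Reflection in the $x$-axis exchanges the rays, so we may assume $n_2\ge0$. Since $q$ is the nearest point of $S$, we have $n\cdot(-1,\delta)\le0$, and hence $n_1>0$. Then $n\cdot(-1,-\delta)<0$. Thus $z-p$ is not perpendicular to $R$, so $p$ is the endpoint $(0,-a)$, and $q-p=(-t,2a+\delta t)$ for some $t\ge0$. But $q-p$ is a multiple of $n$, which is impossible when $n_1>0$ and $n_2\ge0$.
\end{proof}

Let $z\in\Omega$, and choose $k\in\{0,\dots,M+1\}$ with $z\in H_k$ and $\sigma_kx\ge0$. Since $H_k$ lies in a strip of width less than $2$, the point $z$ is within distance $1$ of $\p H_k$, whereas its distance from the line $\sigma_kx=-L$ is at least $L$. By \eqref{eq:walls}, near $z$ the function $d$ is therefore the distance to the part of $\p H_k$ off that line. There are three cases.

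\emph{A hairpin, $1\le k\le M$.} Near $z$ we have
\[
d=\min\bigl\{\rho_k-\dist(\cdot,R_k),\ \dist(\cdot,S_k)\bigr\}.
\]
If $z\notin R_k$, then both terms increase in a common direction by Lemma~\ref{lem:rays}, which applies by \eqref{eq:gap} after a translation and, for odd $k$, a reflection. If $z\in R_k$, then $\dist(z,S_k)\le\e<\rho_k$, so $d=\dist(\cdot,S_k)$ near $z$, and $d$ increases as we move away from $S_k$. In neither case is $z$ a far spot.

\emph{The narrow end, $k=M+1$.} Near $z$, the function $d$ is the least of the distances to the lines $\ell_M$, $\ell_{M+1}$, and $\sigma_Mx=-L$. All three increase with $\sigma_Mx$ when $y$ is fixed, so $z$ is not a far spot.

\emph{The wide end, $k=0$.} Near $z$, the function $d$ is the distance to the boundary of the triangle formed by $\ell_0$, $\ell_1$, and $x=L$. Inside the triangle, this distance has no local maximum other than the incenter.

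So the incenter of that triangle is the only possible far spot. Since $d$ attains its maximum in $\Omega$, there is exactly one.
\end{proof}

\begin{remark}\label{rmk:smooth}
The slits and corners can be removed. For small $t>0$, the formulas for $d$ in Step~2 show that $\{d>t\}$ is bounded by a Jordan curve made of segments and semicircles, which meet tangentially except at two corners at each end of the channel. Its distance function is $d-t$, so it has one far spot. Round the four corners by inscribed arcs of radius $t$, and call the resulting $C^{1,1}$ domain $\Omega'$.

The rounding affects only the last two cases of Step~2. There the distance function is still locally the distance to the boundary of a convex set, namely a rounded triangle or a rounded unbounded three-sided region. Such a function is concave, so its local maxima are global. The first set has a unique largest inscribed disk, and the second contains arbitrarily large disks. Hence $\Omega'$ has one far spot.

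Finally, $\{d>2t\}\subset\Omega'\subset\Omega$, so by the maximum principle the torsion function $v'$ of $\Omega'$ satisfies
\[
v-\sup_{\{d\le2t\}}v\ \le\ v'\ \le\ v\qquad\text{in }\Omega'.
\]
The supremum tends to $0$ with $t$. For small $t$ the strict inequalities of Step~1 therefore hold for $v'$ on the sets $U_k\cap\Omega'$, and $\Omega'$ has at least $M$ hot spots.
\end{remark}

\end{document}
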